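\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\SU{\mathcal{SU}}
\newcommand\M{\mathcal M}
\newcommand\VV{\mathbb V}
\newcommand\TT{\mathbb T}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Rank-level duality on arbitrary projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

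\begin{document}
\maketitle

\begin{abstract}
We extend the rank-level duality for parabolic bundles, proved by Oudompheng
on smooth complex curves, to all projective curves, including non-reduced
ones, provided the rank is large. The dual side is a projective moduli scheme
of semistable sheaves. The theorem holds in characteristic zero, and in every
characteristic when these sheaves are stable. An example shows that the
condition on the rank cannot be removed.
\end{abstract}

\tableofcontents

\section*{Introduction}

The theta divisor of a tensor product of bundles on a curve pairs the
generalised theta functions of rank $r$ and level $l$ with those of rank $l$
and level $r$. On a smooth complex curve this pairing is perfect once the
determinant is fixed on one side. This is due to Beauville, Narasimhan and
Ramanan \cite{BNR} at level one, to Belkale \cite{Bel} for general curves, and
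to Marian and Oprea \cite{MO} for all smooth curves. Oudompheng \cite{Oud}
extended it to parabolic bundles, which Nakanishi and Tsuchiya \cite{NT} had
treated in genus zero. The proofs in \cite{Bel,MO,Oud} use the Verlinde
formula. On singular curves each side has been studied in its own right: see
\cite{NR,Sun} for sheaves on nodal curves and \cite{BF} for principal bundles.

Here we remove all hypotheses on the singularities of the curve. The simplest
case of the result (theorem \ref{thm:main}) is the following. Let $X$ be a
connected projective scheme of dimension one in characteristic zero. A pure
sheaf of Euler characteristic zero on $X$ defines a determinant line bundle
$L$ on the stack $\SU(n)$ of rank $n$ bundles with trivial determinant. Then
for all large $n$ the theta divisor gives an isomorphism
\[ H^0(\SU(n),L)^\vee\simeq H^0(M_L,\Theta^n), \]
where $M_L$ is the closed subscheme of Simpson's moduli scheme \cite{Sim}
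formed by the sheaves which define the same $L$. If $X$ is reduced, this
condition only fixes the ranks on the components. On a non-reduced curve the
level has infinitesimal deformations, and the condition gives actual
equations. The theorem allows parabolic structures and arbitrary degrees. It
holds in positive characteristic when the sheaves in $M_L$ are stable.

For smooth complex curves \cite{Oud} gives the duality for every $n$, and we do
not reprove this. That statement is false for general curves: we show in
theorem \ref{thm:failure} that no bound on $n$ works for all curves, even at
level $3$. We give no explicit bound for a given curve, and we leave open the
case of strictly semistable sheaves in positive characteristic.

The proof replaces the Verlinde formula by the reciprocity of Derksen and
Weyman \cite{DW} for semi-invariants of quivers. Kronecker modules were applied
to theta functions on arbitrary projective schemes by \'Alvarez-C\'onsul and
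King \cite{ACK}, who proved that these functions embed the moduli scheme, with a
similar restriction in positive characteristic. For a duality one must also
find all the relations between them. We do so by writing the moduli stack as a
determinantal scheme, and by identifying its equations with a bound on the
degree of polynomials along certain lines in a space of extensions. For rank
two bundles on a smooth curve, this description of theta functions by
polynomials goes back to Bertram \cite{Ber} and Thaddeus \cite{Tha}; see also
\cite{FS}.

\setcounter{section}{-1}
\section{Notations}

The field $k$ is algebraically closed, $X$ is a connected projective
$k$-scheme of dimension one, and $D$ is a finite set of smooth points of $X$.
A \emph{parabolic bundle} is a vector bundle with a flag in its fibre at each
point of $D$. The number of steps at each point is fixed, and consecutive steps
may coincide. The \emph{class} of a parabolic bundle consists of its rank, its
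degrees on the components of $X_{\rm red}$ and the dimensions of its flags. We
fix a parabolic bundle $E_0$ of rank $r$ whose flags are strict.

Removing the embedded points of $X$ changes neither $\Pic X$ nor the families of
pure sheaves. The stacks of bundles on $X$ are gerbes over those of the new
curve, so the spaces of sections considered below do not change either. We may
therefore assume that $X$ is Cohen--Macaulay.

We choose a finite morphism $X\to\PP^1$ and regard all sheaves as sheaves on
$\PP^1$. Let $A$ be the algebra of flag-preserving endomorphisms of $E_0$. It is a
vector bundle on $\PP^1$, and $A_x$ denotes its fibre at $x\in\PP^1(k)$. We fix
$e\geq0$ such that $A(e)$ is globally generated, and write $\omega$ for the
$A$-bimodule $\mathcal Hom_\O(A,\Omega_{\PP^1})$.

A \emph{Kronecker module} is a linear map $\psi:H\otimes V\to U$. A matrix
$\xi\in\Mat_{a\times b}(H)$ then defines a map $\psi(\xi):V^b\to U^a$. The module
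is \emph{semistable} if $\dim\psi(H\otimes V')/\dim U\geq\dim V'/\dim V$ for all
$V'\subseteq V$. It is \emph{stable} if moreover the inequality is strict for
$V'\neq0,V$. We use two known results, both valid in every characteristic.

\begin{thm}[\cite{DW,DZ}]\label{thm:DW}
Consider a quiver whose arrows all go from sources to sinks, with vector spaces
$V_p$ at the sources and $U_q$ at the sinks. For $a_q,b_p\geq0$, the
semi-invariants of weight $\prod\det_{U_q}^{a_q}\prod\det_{V_p}^{-b_p}$ are spanned
by the determinants of the maps $\bigoplus V_p^{b_p}\to\bigoplus U_q^{a_q}$ whose
blocks are linear combinations of arrows.
\end{thm}

\begin{thm}[\cite{King,DM}]\label{thm:King}
Semistability and stability of Kronecker modules are those of geometric invariant
theory for $GL(V)\times GL(U)$. The points of the quotient are represented by direct
sums of stable modules with proportional dimension vectors. On the stable locus
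the quotient map is a principal bundle under $(GL(V)\times GL(U))/\mathbb G_m$.

If $\psi$ is semistable and $b\dim V=a\dim U>0$, then for all large $d$ there is
$\xi\in\Mat_{da\times db}(H)$ such that $\psi(\xi)$ is invertible.
\end{thm}

The last assertion is \cite[Theorem 1.8]{DM}, applied to the square matrices
$\psi(\xi)$ for $\xi$ in a basis of $\Mat_{a\times b}(H)$.

\section{Description of the duality}

\subsection{Parabolic bundles}

To fix the determinant means to take a fibre of the morphism $\det$ to the scheme
$\Pic X$.

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item Let $E$ be a parabolic bundle of rank at least $2$. Let $N$ be a parabolic
line bundle whose flags jump at steps where those of $E$ jump. Then $N(-i)$ is a
parabolic subbundle of $E$ for all large $i$.
\item Two parabolic bundles with the same class and determinant have complete
filtrations with the same sequence of quotients.
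\item The stack of parabolic bundles with given class and determinant is smooth and
irreducible. Its tangent space is the kernel of $\Tr:\Ext^1(E,E)\to H^1(\O_X)$, and
this map is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The parabolic maps $N(-i)\to E$ form a vector bundle of rank at least $2$ on $X$,
globally generated for large $i$. A general section is injective on every fibre
and induces the given flags on $N$. This proves (1), and (2) follows by induction on
the rank.

Deformations of parabolic bundles on a curve are unobstructed. The trace is a
surjection of sheaves, hence is onto on $H^1$, so $\det$ is smooth. A filtered bundle
degenerates to its graded bundle, so (2) shows that the fibres of $\det$ are
connected.
\end{proof}

Let $\SU(n)$ be the stack of parabolic bundles with the class and determinant of
$E_0^{\oplus n}$. We identify a parabolic bundle $E$ with the right $A$-module of
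parabolic maps $E_0\to E$. The points of $\SU(n)$ are then locally free $A$-modules
of rank $n$.

\subsection{Parabolic sheaves and theta functions}

\begin{defn}
A \emph{parabolic sheaf} is a left $A$-module $F$ which is a vector bundle on $\PP^1$.
Its \emph{multiplicity} is the rank of this bundle. It is \emph{semistable} if
$\chi(F)=0$ and $\chi(F')\leq0$ for all submodules $F'$. It is \emph{stable} if moreover
$\chi(F')<0$ for $F'\neq0,F$.
\end{defn}

For families of parabolic bundles $E$ and of parabolic sheaves $F$ with $\chi(F)=0$,
we set
\[ \Lambda(E,F)=\det R\Gamma(E\otimes_AF)^{-1},\qquad \Theta_F=\Lambda(A,F). \]
If $E\in\SU(n)$, then $\chi(E\otimes_AF)=0$ because $\SU(n)$ is connected. Hence
$\Lambda(E,F)$ has a canonical section $\theta(E,F)$, which vanishes where
$E\otimes_AF$ has cohomology.

We fix a parabolic sheaf $F_0$ of multiplicity $\ell\geq1$ with $\chi(F_0)=0$, and a
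basis of the line $\Theta_{F_0}$. We denote by $L$ the line bundle $\Lambda(\,\cdot\,,F_0)$
on each $\SU(n)$, and by $\M$ the stack of semistable parabolic sheaves of
multiplicity $\ell$.

\begin{defn}
A family $T\to\M$ has \emph{level $L$} if $\Lambda\simeq L\boxtimes\Theta^n$ on
$\SU(n)\times T$ for every $n$.
\end{defn}

We will see that these families form a closed substack $\M_L$ of $\M$
(proposition \ref{prop:level}). The section $\theta$ then defines the
\emph{strange duality map}
\[ SD_n:H^0(\SU(n),L)^\vee\to H^0(\M_L,\Theta^n). \]

\begin{rem}
If $D$ is empty and $E_0=\O_X$, then $\M$ is Simpson's stack of semistable sheaves
with $\chi=0$. If $X$ is smooth and $E_0$ has type $\boldsymbol\lambda$, a parabolic
bundle $G$ of the transposed type gives the parabolic sheaf $F=(E_0\otimes G)_{\rm par}$,
in the notation of \cite{Oud}. We have $E\otimes_AF=(E\otimes G)_{\rm par}$, so $SD_1$ is
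the $SL/GL$ duality map of that paper, restricted to the semistable locus.
\end{rem}

\section{Semistable sheaves as a determinantal scheme}

\subsection{Bounds on splitting types}

We first prove elementary versions on $\PP^1$ of the estimates of Le Potier and
Simpson. The \emph{exponents} of a bundle $F=\bigoplus\O(x_i-1)$ are the integers
$x_i$. Thus
\[ \chi(F)=\sum x_i,\quad h^0(F(j))=\sum\max(j+x_i,0),\quad
   h^1(F(-j))=\sum\max(j-x_i,0). \]
Set $C=2e\ell^2$.

\begin{lemma}\label{lem:bound}
Let $F$ be a parabolic sheaf of multiplicity $\ell$. Assume that $\chi(F)\geq-e\ell$,
and that $\chi(F')\leq e\ell$ for all saturated submodules $F'$. Then the exponents
of $F$ lie in $[-C,C]$.
\end{lemma}

\begin{proof}
Order the exponents decreasingly. The summands preceding the first gap larger than $e$
form a submodule, because $A(e)$ is globally generated. The last of their exponents is
at most $e\ell$, so the first is at most $2e\ell$. The lower bound now follows from
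$\chi(F)\geq-e\ell$.
\end{proof}

We fix an even integer $j>\ell C+1$, large enough for lemma \ref{lem:smooth} below.
Its parity ensures that no signs arise when determinants are reordered.

\begin{lemma}\label{lem:LP}
Let $F\in\M$ and $i\geq j$. The Kronecker module
\[ H^1(A(-i-j))\otimes H^0(F(i))\to H^1(F(-j)) \]
is semistable, with dimensions $(i\ell,j\ell)$. It is stable if $F$ is stable.
\end{lemma}

\begin{proof}
The dimensions are given by lemma \ref{lem:bound}. Let $V'\neq0$ be a subspace of
$H^0(F(i))$, and let $F'$ be the submodule it generates, of multiplicity $\ell'$. The
exponents of $F'$ are at most $C$. If none is less than $-i$, then
$h^0(F'(i))=i\ell'+\chi(F')$. Otherwise $h^0(F'(i))\leq(\ell'-1)(i+C)<i\ell'$. So
$\dim V'\leq i\ell'$, with strict inequality if $F$ is stable and $\ell'<\ell$.

Modulo torsion, $F/F'$ has exponents at least $-C$, with nonnegative sum. The same
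argument gives $h^1((F/F')(-j))\leq j(\ell-\ell')$. Since $H^1$ is right exact, the
image of $V'$ in $H^1(F(-j))$ is that of $H^1(F'(-j))$. Its dimension is therefore at
least $j\ell'$, and both assertions follow.
\end{proof}

\subsection{The rank condition}

Let $H=H^1(A(-2j))$, let $V$ and $U$ be vector spaces of dimension $j\ell$, and let
$Y=\Hom(H\otimes V,U)$. By Serre duality $H^\vee=H^0(\omega(2j))$, so a point $\psi\in Y$
is the same as a map of left $A$-modules
\[ \hat\psi:A(-j)\otimes V\to\omega(j)\otimes U. \]
Let $Z\subseteq Y$ be the closed subscheme where all $(\ell+1)$-minors of this map of
bundles on $\PP^1$ vanish, and let $Z^{ss}$ be its semistable locus.

\begin{prop}\label{prop:Z}
The stack $\M$ is isomorphic to $[Z^{ss}/GL(V)\times GL(U)]$.
\end{prop}

\begin{proof}
Let $F\in\M$, and identify $V$ with $H^0(F(j))$ and $U$ with $H^1(F(-j))$. Lemma
\ref{lem:LP} gives a semistable $\psi$. The map $\hat\psi$ is the composite of the
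natural maps $A(-j)\otimes V\to F\to\omega(j)\otimes U$. By lemma \ref{lem:bound} the
first is onto and the second is injective on every fibre. So $\hat\psi$ has constant
rank $\ell$ and image $F$. This construction works in families.

Conversely, let $\psi\in Z^{ss}(k)$. Let $F$ be the image of $\hat\psi$, and let
$\ell_1\leq\ell$ be its multiplicity. Then $\psi$ factors through maps $V\to H^0(F(j))$
and $H^1(F(-j))\to U$. By semistability the first is injective and the second is onto.
Let $F'\subseteq F$ be a saturated submodule with quotient $F''$. Semistability,
applied to $V\cap H^0(F'(j))$, gives
\begin{equation}\label{eq:ss}
h^1(F'(-j))+h^0(F''(j))\geq j\ell.
\end{equation}
The exponents of $F''$ are at least $-j-e$, and those of $F'$ are at most $j+e$. Hence
\[ \chi(F'')-\chi(F')\geq j(\ell-\ell_1)-e\ell. \]
The cases $F'=0$ and $F'=F$ give $\ell_1=\ell$ and $|\chi(F)|\leq e\ell$. It follows that
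$\chi(F')\leq e\ell$ for all $F'$, so lemma \ref{lem:bound} applies. Now $F'(-j)$ has no
$H^0$ and $F''(j)$ has no $H^1$, and \eqref{eq:ss} becomes $\chi(F'')\geq\chi(F')$. Thus $F$
is semistable. By dimension $V=H^0(F(j))$ and $H^1(F(-j))=U$, so $\psi$ comes from the
first construction.

In particular $\hat\psi$ has rank $\ell$ at every point of $\PP^1\times Z^{ss}$. Its
$(\ell+1)$-minors vanish on this scheme, so its image is a subbundle whose formation
commutes with base change. This gives the inverse of the first construction in families.
\end{proof}

In particular $\M$ is of finite type. The sections of powers of $\Theta$ on its closed
substacks are sections of coherent sheaves on the projective quotient of $Z^{ss}$.

\subsection{Invariant equations}

In this subsection $V$ and $U$ may have any common dimension. Let
$S=k[Y]^{SL(V)\times SL(U)}$. We give degree $2a$ to the semi-invariants of weight
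$(\det_U/\det_V)^a$. By theorem \ref{thm:DW}, $S_{2a}$ is spanned by the functions
\[ \theta_\xi(\psi)=\det\psi(\xi),\qquad\xi\in\Mat_{a\times a}(H). \]
Call a homogeneous $s\in S$ of positive degree \emph{good} if $k$ has characteristic zero,
or if every $\psi$ with $s(\psi)\neq0$ is stable. For good $s$, taking semi-invariants is
exact on equivariant $k[Y][1/s]$-modules, by linear reductivity or by theorem
\ref{thm:King}. At every stable point some good $s$ is nonzero.

For $x\in\PP^1(k)$, let $\partial_x:A_x\to H$ be the connecting map of
$0\to A(-2j)\to A(-2j)(x)\to A_x\to0$. Up to a scalar, the fibre
$\hat\psi(x):A_x\otimes V\to A_x^\vee\otimes U$ is the bilinear map
$(g,h)\mapsto\psi(\partial_x(gh))$ from $A_x\times A_x$ to $\Hom(V,U)$. A
\emph{Hecke direction at $x$} is a matrix $\eta=\partial_x(gh)\in\Mat_{a\times a}(H)$, where
$g$ is a column and $h$ a row with entries in $A_x$.

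\begin{lemma}\label{lem:minors}
Fix $i\geq1$ and a set of points $x$. Let $I\subseteq k[Y]$ be the ideal of the $i$-minors
of the maps $\hat\psi(x)$. Let $J\subseteq S$ be the span of the coefficients of $t^i$ in the
polynomials $\theta_{\xi+t\eta}$, where $\xi$ is arbitrary and $\eta$ is a Hecke direction at
one of these points. Then $J$ is an ideal, and for good $s$
\[ (S/J)[1/s]=(k[Y]/I)[1/s]^{SL(V)\times SL(U)}. \]
\end{lemma}

\begin{proof}
The ideal $I$ is the sum of the images of the equivariant maps
\[ \mu_x:k[Y]\otimes\textstyle\bigwedge^i(A_x\otimes V)\otimes\bigwedge^i(A_x\otimes U^\vee)
   \to k[Y]. \]
By exactness, it suffices to show that $\mu_x$ maps the semi-invariants onto the span of
the coefficients attached to $x$.

Add to the Kronecker quiver a sink and a source of dimension $i$, with maps
$\alpha:A_x\otimes V\to k^i$ and $\beta:k^i\to A_x^\vee\otimes U$. The source of $\mu_x$ is the
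space of functions of $(\psi,\alpha,\beta)$ which are bilinear in the maximal minors of
$\alpha$ and of $\beta$. These are the functions of weights $\det$ and $\det^{-1}$ at the new
vertices. The map $\mu_x$ replaces the $i$-minors of $\beta\alpha$ by those of $\hat\psi(x)$.

By theorem \ref{thm:DW}, the semi-invariants in this space are spanned by
\[ \det\begin{pmatrix}\psi(\xi)&\beta(g)\\ \alpha(h)&0\end{pmatrix}. \]
Up to sign, this is the coefficient of $t^i$ in $\det(\psi(\xi)+t\beta(g)\alpha(h))$. That
coefficient is linear in the $i$-minors of $\beta\alpha$. So $\mu_x$ maps it to the
coefficient of $t^i$ in $\det\psi(\xi+t\partial_x(gh))$.
\end{proof}

\section{Spaces of extensions}

\subsection{A chart of the stack of bundles}

Let $n$ be even, or odd and at least $2j+1$. We set $P=A(-j)^a$ and
\[ Q=A(j)^a\ \text{ if }n=2a,\qquad Q=A(j)^{a-1-j}\oplus A(j+1)^j\ \text{ if }n=2a-1. \]
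Let $W_n=\Ext^1(Q,P)$, so that $W_{2a}=\Mat_{a\times a}(H)$. The extensions
$0\to P\to E_\xi\to Q\to0$ define a morphism $W_n\to\SU(n)$. Let $W_n^\circ$ be the open set
where it is smooth.

\begin{lemma}\label{lem:smooth}
If $j$ is large enough, then for all these $n$ the complement of $W_n^\circ$ has codimension
at least $2$. In particular $W_n\to\SU(n)$ is dominant.
\end{lemma}

\begin{proof}
The dual of $\Ext^1(E,E)$ is $\Hom(E,E\otimes_A\omega)$. The annihilator of the image of
$\Ext^1(Q,P)$ consists of the maps $\Phi$ sending $P$ into $P\otimes\omega$. For large $j$ we have
$\Hom(Q,P\otimes\omega)=0$, so such a map is determined by the induced maps $\Phi_P$ and $\Phi_Q$.
They satisfy
\begin{equation}\label{eq:higgs}
\Phi_P\,\xi=\xi\,\Phi_Q\quad\text{in }\Ext^1(Q,P\otimes\omega).
\end{equation}
The sections $\zeta$ of $\omega$ which commute with $A$ form the dual of $H^1(A/[A,A])$. This space
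equals $H^1(\O_X)$, since the trace $A/[A,A]\to\O_X$ is onto with kernel of finite length. By
lemma \ref{lem:flags}, $\xi$ therefore lies in $W_n^\circ$ as soon as all solutions of
\eqref{eq:higgs} have the form $(\zeta\,\mathrm{id},\zeta\,\mathrm{id})$.

Let $z$ be a coordinate on $\PP^1$, with $\O(1)=\O(\infty)$. We represent classes in $H^1$ by
sections over $\mathbb G_m$. Let $a_1,\dots,a_q$ generate $A(\mathbb G_m)$ over $k[z^{\pm1}]$, and let
$g_1,\dots,g_K$ be the list $1,1,1,a_1,\dots,a_q$ written twice. Let $\Sigma\subset\omega(\mathbb G_m)$
be the finite-dimensional span of the products, in either order, of the $g_i$ with elements of
$H^0(\omega(1))$. Splitting $\omega$ into line bundles, we find $b$ such that
\[ \Sigma^K\to H^1(\omega(-c)),\qquad(s_i)\mapsto\sum z^{-ib}s_i \]
is injective for all large $c$. We take $j$ so large that this holds for $c\geq2j$. This choice
does not involve $n$.

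Consider the extensions $\xi=\sum z^{-ib}g_i\xi_i$, where the $\xi_i$ are matrices over $k$. The
entries of $\Phi_P$ and $\Phi_Q$ lie in $H^0(\omega(1))$, so \eqref{eq:higgs} splits into the equations
$\Phi_P\,\xi_ig_i=g_i\xi_i\,\Phi_Q$. A general triple $(\xi_1,\xi_2,\xi_3)$, viewed as a Kronecker
module, has only scalar endomorphisms. Indeed, in size $a\times a$ one can take the identity and two
generators of the matrix algebra, and in size $a\times(a-1)$ the two shift matrices. For such a
triple, $\Phi_P$ and $\Phi_Q$ are multiplication by one section $\zeta$. If the next $q$ matrices are
nonzero, $\zeta$ commutes with $A$.

The same holds for the second half of the list. Hence the tuples $(\xi_i)$ giving a point outside
$W_n^\circ$ lie in a product of two proper closed subsets. The complement of $W_n^\circ$ is a cone.
If it contained a hypersurface, the homogeneous equation of this hypersurface would cut out a set
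of tuples of codimension at most one, which is impossible.
\end{proof}

\begin{lemma}\label{lem:big}
For even $n\geq4$, the complement of the image of $W_n^\circ$ in $\SU(n)$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a prime divisor of $\SU(n)$. It suffices to prove that $\Delta$ contains $P\oplus Q$.
Its preimage in $W_n$ is then a nonempty hypersurface, and so meets $W_n^\circ$.

For $E_1\oplus E_2\in\SU(n)$, consider the weight on $\O(\Delta)$ of the homotheties of $E_1$. The pairs
$(E_1,E_2)$ with given classes form a connected stack, since it is smooth over a component of $\Pic X$
with connected fibres. So this weight is a function $w(E_1)$ of the class of $E_1$, additive in direct
sums. We choose its sign so that, when $E\notin\Delta$ has a filtration $(E_i)$, the degeneration of $E$
to its graded bundle meets $\Delta$ with multiplicity $\sum w(E_i)$. In particular $w\geq0$ on the
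subbundles of $E$. The total class has weight zero because $\O(\Delta)$ has a nonzero section. Hence
$w(E_0)=0$.

For parabolic line bundles $N$ and $N'$, the bundles $N(1)\oplus N'$ and $N\oplus N'(1)$ have the same
class. So $\nu=w(N(1))-w(N)$ does not depend on $N$, and $w(P)=-jar\nu$.

Suppose that $P\oplus Q\notin\Delta$. Then $w(P)=0$, so $\nu=0$. Choose $E\notin\Delta$. By lemma
\ref{lem:flags}(1), $w(N)=w(N(-i))\geq0$ for all $N$. By lemma \ref{lem:flags}(2), $E$ has a complete
filtration with the same quotients $N_i$ as a point of $\Delta$. The $w(N_i)$ are nonnegative with sum
zero, so they all vanish, and $\bigoplus N_i\notin\Delta$. This contradicts the fact that $\Delta$ is
closed.
\end{proof}

\subsection{Equations of the level}

An exact sequence $0\to\O(-j)\to\O^2\to\O(j)\to0$ identifies $\Lambda(A(-j),F)\otimes\Lambda(A(j),F)$
with $\Theta_F^2$. For even $n$ we thus obtain isomorphisms
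\[ \sigma_\xi(F):\Lambda(E_\xi,F)\to\Theta_F^n, \]
algebraic in $\xi$ and $F$. On $\M$ we have $\Theta^2=\det U\otimes\det V^{-1}$, and $\sigma_\xi$ maps
$\theta(E_\xi,\,\cdot\,)$ to the restriction of $\theta_\xi$. Taking $F=F_0$, a section $\varphi$ of $L$
gives a polynomial $\varphi(\xi)$ on $W_n$.

Let $\Gamma_n=W_n^\circ\times_{\SU(n)}W_n^\circ$. This is a smooth scheme, and both projections are smooth.
Its points are triples $\gamma=(\xi,\xi',\iota)$, where $\iota:E_\xi\to E_{\xi'}$ is an isomorphism. The
composite $\sigma_{\xi'}\Lambda(\iota)\sigma_\xi^{-1}$ is an invertible function $u_\gamma$ on $\M$. The same
formula for $F_0$ gives a constant $c_\gamma$. We have
\begin{equation}\label{eq:cocycle}
\theta_{\xi'}=u_\gamma\theta_\xi\ \text{ on }\M,\qquad\varphi(\xi')=c_\gamma\varphi(\xi).
\end{equation}

\begin{prop}\label{prop:level}
The families of level $L$ form a closed substack $\M_L$ of $\M$. For every large even $n$, it is defined
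by the equations $u_\gamma=c_\gamma$, where $\gamma$ runs through any dense subset of $\Gamma_n(k)$.
\end{prop}

\begin{proof}
Let $n\geq4$ be even and let $F$ be a family over $T$. Suppose that these equations hold on $T$. Since
$\Gamma_n$ is reduced, they hold identically on $\Gamma_n\times T$. The isomorphism
$\Lambda\simeq L\boxtimes\Theta^n$ given on $W_n\times T$ by $\sigma(F)$ and $\sigma(F_0)$ then descends to the
image of $W_n^\circ\times T$. It extends to $\SU(n)\times T$ by lemma \ref{lem:big}, because $\SU(n)$ is smooth.

Conversely, suppose that such an isomorphism exists on $\SU(n)\times T$. On $W_n\times T$ it differs from
the previous one by an invertible function. This function is invariant under homotheties of $W_n$, because
the homotheties of $P$ act on $\Lambda(P,F)$ and on $\Lambda(P,F_0)$ with the same weight. So it does not
depend on $\xi$, and $u_\gamma=c_\gamma$ on $T$.

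The condition in rank $n$ therefore defines a closed substack. It implies the conditions in all smaller
ranks, by restriction along $E\mapsto E\oplus E'$ for a fixed $E'$. These substacks decrease with $n$, and
they stabilise because $\M$ is noetherian.
\end{proof}

To define $SD_n$ for even $n$, we use the isomorphism which is given by $\sigma$ on $W_n$. For $n=2$ it is
obtained from rank $4$ by adding $A(-j)\oplus A(j)$. For odd $n$ we restrict from rank $n+1$ along
$E\mapsto E\oplus A$. These isomorphisms are compatible with direct sums in which one summand lies in some
$\SU(2a)$, as one checks on the spaces $W_{2a}$.

The next proposition describes $\M_L$ for reduced curves. It is not used in the proof of the duality.

\begin{prop}\label{prop:reduced}
If $X$ is reduced, $\M_L$ is the open and closed substack of the sheaves $F$ such that
$\chi(N\otimes_AF)=\chi(N\otimes_AF_0)$ for all parabolic line bundles $N$.
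\end{prop}

\begin{proof}
These numbers are, up to sign, weights of homotheties of a summand $N$, so the condition is necessary.
Conversely, let $F$ be a family over an artinian local $k$-algebra $R$ which satisfies it. Then $F$ and
$F_0\otimes R$ have the same rank on each component, so they are isomorphic on a dense smooth affine open
subset of $X\setminus D$. Hence both contain $F_0(-\Delta)\otimes R$ for a suitable divisor $\Delta$ on $\PP^1$,
with $R$-flat quotients $T$ and $T_0$ of finite length. We get
\[ \Lambda(E,F)\otimes L_E^{-1}=\det(E\otimes_AT)^{-1}\otimes\det(E\otimes_AT_0). \]

This line bundle depends only on the restriction of $E$ to a finite subscheme. Since $H^0(\O_X)=k$, it is
associated with a character $K\to R^\times$, where $K$ is the group of automorphisms of $A^n$ on that
subscheme which have constant determinant. By Gaussian elimination, $K$ is generated by a maximal torus and
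by elementary matrices. The latter are commutators, so the character is trivial on them.

Let $m_{p,i}$ be the weight of the character on the $i$-th basis vector at the point $p$. The hypothesis
says that $\sum_pm_{p,i(p)}=0$ for every choice of indices $i(p)$. So $m_{p,i}=m_p$ does not depend on $i$,
and $\sum m_p=0$. The character is therefore trivial on the torus too, and $F$ has level $L$.
\end{proof}

\subsection{Hecke lines}

\begin{lemma}\label{lem:hecke}
Let $n$ be even, $\varphi\in H^0(\SU(n),L)$ and $\xi\in W_n$. For every Hecke direction $\eta$, the polynomial
$\varphi(\xi+t\eta)$ has degree at most $\ell$ in $t$.
\end{lemma}

\begin{proof}
Write $\eta=\partial_x(gh)$. By density we may assume that the first entries of $g$ and $h$ are invertible.
Let $P\subset P^+\subset P(x)$ be the module with $P^+/P=gA_x\simeq A_x$. Then $\eta$ is the pull-back of this
extension by $h:Q\to A_x$.

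Let $E^+$ be the push-out of $E_\xi$ along $P\to P^+$. The maps $h:E_\xi\to A_x$ and $P^+\to A_x$ give a
surjection $E^+\to A_x\otimes k^2$; call its kernel $E^-$. By the definition of the Baer sum, $E_{\xi+t\eta}$ is
the preimage of $A_x\otimes k(1,t)$. The preimage of $A_x\otimes k(0,1)$ is an extension of the kernel of
$h:Q\to A_x$ by $P^+$, hence is locally free.

The line $\xi+t\eta$ thus extends to a family $\mathcal E$ in $\SU(n)$ parameterised by a projective line, with
\[ 0\to E^-\boxtimes\O\to\mathcal E\to A_x\boxtimes\O(-1)\to0. \]
This sequence stays exact after tensoring by $F_0$, which is torsion free. So $L$ has degree $\ell$ on this
projective line, and the lemma follows.
\end{proof}

\section{Reciprocity and the duality theorem}

A point $E\in\SU(n)$, with a basis of $L_E$, defines an evaluation form $\delta_E$ on $H^0(\SU(n),L)$. Let
$\VV_n$ be the span of these forms, and set $\VV_0=k$. When $\VV_n$ has finite dimension it is the whole dual
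space, because $\SU(n)$ is reduced. Sections of $L$ restrict to sections of $L$ along $E\mapsto E\oplus E'$. So the
formula $\delta_E\delta_{E'}=\delta_{E\oplus E'}$ makes $\VV=\bigoplus\VV_n$ a commutative graded ring. Let $\VV_\ev$
be its even part.

Set $\TT=\bigoplus_{n\geq0}H^0(\M_L,\Theta^n)$. The map $SD:\VV\to\TT$ sends $\delta_E$ to $\theta(E,\,\cdot\,)$. It is
a ring homomorphism on $\VV_\ev$, and it is $\VV_\ev$-linear. The $S$-module $\TT$ is finitely generated, since
equivariant coherent sheaves on $Y^{ss}$ have coherent invariant direct images on $\Proj S$.

\begin{prop}\label{prop:recip}
There is a surjective ring homomorphism $S\to\VV_\ev$ mapping $\theta_\xi$ to $\delta_{E_\xi}$. The $S$-module
$\bigoplus_{n\geq2j+1}\VV_n$ is finitely generated.
\end{prop}

\begin{proof}
Let $n=2a$ and $\varphi\in H^0(\SU(n),L)$. The group $GL_a\times GL_a$ acts on $P$ and $Q$, and
$\chi(F_0(\pm j))=\pm j\ell$. Hence
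\[ \varphi(g\xi h^{-1})=(\det g/\det h)^{j\ell}\varphi(\xi). \]
Now $W_n$ is itself a space of Kronecker modules. By theorem \ref{thm:DW}, $\varphi$ is a linear combination of
the functions $\xi\mapsto\det\psi(\xi)$ with $\psi\in Y$. Every linear relation between the $\theta_\xi$ therefore
holds between the $\delta_{E_\xi}$, so the map is well defined. It is multiplicative, as block diagonal matrices
show. It is onto because $W_n$ dominates $\SU(n)$.

For odd $n=2a-1$, add a source $V'$ of dimension $(j+1)\ell$, and let $Y'=\Hom(H^1(A(-2j-1))\otimes V',U)$. The same
argument shows that $\VV_n$ is a quotient of the space of semi-invariants on $Y\times Y'$ of weight
$\det_U^a\det_V^{-(a-1-j)}\det_{V'}^{-j}$. These quotient maps are $S$-linear. The sum of these spaces over $a$ is
$(k[Y]\otimes B)^{SL(V)\times SL(U)}$, where $B\subset k[Y']$ is the finite-dimensional space of functions of weight
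$\det_{V'}^{-j}$. This is a module of covariants of a reductive group, so it is finitely generated.
\end{proof}

We view $\Proj\VV_\ev$ as a closed subscheme of $\Proj S$. By lemma \ref{lem:hecke} and \eqref{eq:cocycle}, the
kernel of $S\to\VV_\ev$ contains:
\begin{itemize}
\item[(R1)] the coefficients of $t^i$ in $\theta_{\xi+t\eta}$, for $i>\ell$ and $\eta$ a Hecke direction;
\item[(R2)] the elements $\theta_{\xi'}-c_\gamma\theta_\xi$ for $\gamma=(\xi,\xi',\iota)\in\Gamma_n$. They restrict to
$(u_\gamma-c_\gamma)\theta_\xi$ on $\M$.
\end{itemize}

\begin{lemma}\label{lem:points}
Every closed point of $\Proj\VV_\ev$ is represented by a sheaf $F\in\M_L$.
\end{lemma}

\begin{proof}
Represent the point by a sum $\psi=\bigoplus\psi_\alpha$ of stable modules. Fix $x$, and let $\rho_\alpha$ be the rank
of $\hat\psi_\alpha(x)$. If $\rho_\alpha>0$, apply lemma \ref{lem:minors} with $i=\rho_\alpha$ at the stable point
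$\psi_\alpha$. We obtain $\xi$ and $\eta=\partial_x(gh)$ such that $\det\psi_\alpha(\xi+t\eta)$ has degree at least
$\rho_\alpha$. By theorem \ref{thm:King} we can add a diagonal block to $\xi$, and zeros to $g$ and $h$, to achieve this
in every large size. That theorem also covers the case $\rho_\alpha=0$.

A general triple $(\xi,g,h)$ of large size then works for all $\alpha$, and $\det\psi(\xi+t\eta)$ has degree at least
$\sum\rho_\alpha$. By (R1), $\hat\psi(x)$ has rank at most $\ell$. So $\psi$ comes from a sheaf $F\in\M$, by proposition
\ref{prop:Z}.

For large even $n$, the $\gamma\in\Gamma_n$ with $\theta_\xi(F)\neq0$ are dense. By (R2) they satisfy
$u_\gamma(F)=c_\gamma$, so $F\in\M_L$ by proposition \ref{prop:level}.
\end{proof}

\begin{thm}[Rank-level duality on an arbitrary curve]\label{thm:main}
Let $X$ be a connected projective scheme of dimension one over an algebraically closed field $k$, with finitely many
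smooth marked points. Let $E_0$ be a parabolic bundle on $X$, and let $\SU(n)$ be the stack of parabolic bundles with
the class and determinant of $E_0^{\oplus n}$. Let $L$ be the determinant line bundle defined by a nonzero parabolic
sheaf of Euler characteristic zero, and let $\M_L$ be the stack of semistable parabolic sheaves of level $L$.

Assume that $k$ has characteristic zero, or that all sheaves in $\M_L$ are stable. Then for all sufficiently large $n$,
\[ SD_n:H^0(\SU(n),L)^\vee\to H^0(\M_L,\Theta^n) \]
is an isomorphism of finite-dimensional vector spaces.
\end{thm}

\begin{proof}
In degrees at least $2j+1$, the kernel and cokernel of $SD$ are finitely generated modules over $\VV_\ev$. It therefore
suffices to find, for each closed point of $\Proj\VV_\ev$, a homogeneous $s\in S$ of positive degree, nonzero at this
point, such that $SD$ becomes bijective after inverting $s$. By lemma \ref{lem:points}, the point is given by some
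$F\in\M_L$. We make two choices.

First, by proposition \ref{prop:level}, $\M_L$ is defined by finitely many equations $u_\gamma=c_\gamma$, where each
$\gamma=(\xi,\xi',\iota)$ satisfies $\theta_\xi(F)\neq0$.

Second, apply lemma \ref{lem:LP} with $i=2j$, and then theorem \ref{thm:King}. For a large odd $d$ we obtain an extension
$E\in\SU(3d)$ of $A(2j)^d$ by $A(-j)^{2d}$ such that $\theta(E,F)\neq0$.

By the hypothesis of the theorem there is a good $s$ with $s(F)\neq0$. We multiply it by the finitely many $\theta_\xi$ just
chosen, and by a preimage of $\delta_E^2$ in $S$. It remains good and nonzero at $F$.

By lemma \ref{lem:minors} and proposition \ref{prop:Z}, the quotient of $S[1/s]$ by the relations (R1) with $i=\ell+1$ is
$\bigl(\bigoplus_aH^0(\M,\Theta^{2a})\bigr)[1/s]$. As $s$ is good, $\TT_\ev[1/s]$ is the quotient of this ring by the chosen
functions $u_\gamma-c_\gamma$. The corresponding $\theta_\xi$ are invertible, so these functions generate the same ideal as the
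corresponding relations (R2). Thus the composite
\[ S[1/s]\to\VV_\ev[1/s]\to\TT_\ev[1/s] \]
is onto, and its kernel vanishes in $\VV_\ev[1/s]$. The first map is onto, so the second is bijective.

Finally, $\delta_E$ is invertible in $\VV[1/s]$, and $\theta(E,\,\cdot\,)$ is invertible in $\TT[1/s]$. Both have odd degree. So the
odd parts are free of rank one over the even parts, and $SD$ maps a generator to a generator.
\end{proof}

\begin{rem}
Let $X$ be integral, with no marked points. By proposition \ref{prop:reduced}, $\M_L$ is the whole stack of semistable torsion
free sheaves of given rank and degree. The theorem holds in every characteristic when their rank and Euler characteristic are
coprime. This includes the compactified Jacobian of any integral curve.
\end{rem}

\begin{rem}
For non-reduced curves the equations of the level are needed. Take $X=\PP^1\times\Spec k[\varepsilon]/(\varepsilon^2)$, $E_0=\O_X$ and
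$\ell=1$. The trivial bundle is dense in $\SU(n)$, so $h^0(L)\leq1$. On the other hand $\varepsilon$ can act on $\O_{\PP^1}(-1)$ by any
scalar of square zero, so $h^0(\M,\Theta^n)=2$.
\end{rem}

\section{Failure of the duality in small rank}

In this section $k$ has characteristic zero, $D$ is empty and $E_0=\O_X$.

\begin{thm}\label{thm:failure}
For every $n_0$ there is a curve $X$ with $X_{\rm red}=\PP^1$ such that, for $F_0=\O_{\PP^1}(-1)^3$, the map $SD_n$ is not onto
for any $1\leq n\leq n_0$.
\end{thm}

Let $X'$ be the second infinitesimal neighbourhood of the line $y_1=\dots=y_m=0$ in $\PP^{m+1}$. We project it onto this line,
whose coordinates are $z_0,z_1$. Let $X\subset X'$ be defined by $y_1^2=\dots=y_m^2=0$. Its ideal is $I=\O_{\PP^1}(-2)^m$, and
$H^0(\O_X)=k$. Let $\mathfrak n$ be the nilradical of $\O_X$. We have $\ell=3$.

\begin{lemma}\label{lem:trivial}
Every $F\in\M$ is isomorphic to $\O(-1)^3$ as a bundle on $\PP^1$.
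\end{lemma}

\begin{proof}
Suppose that $\mathfrak n^2F\neq0$. The generic stalk of $F$ has dimension $3$, so it is a quotient algebra of the generic stalk of
$\O_X$, isomorphic to $k(z)[u]/(u^3)$. But the $y_i$ have square zero, so they lie in $(u^2)$ and cannot generate this algebra.
Hence $\mathfrak n^2F=0$.

A nonzero section of $F$ would now generate a quotient of $\O\oplus\O(-1)^m$. This submodule would have no $H^1$, hence positive
Euler characteristic. So $H^0(F)=0$.
\end{proof}

It follows that $\theta=\theta(\O_X,\,\cdot\,)$ trivialises $\Theta$ on $\M$. Each $y_i$ acts by a pencil $z_0M_i+z_1N_i$ of $3\times3$
matrices, and the traces of products of these matrices are functions on $\M$. Now set
\[ M=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
   N=\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix}. \]
Then $(z_0M+z_1N)^3=0$ and $\Tr(M^2N^2)=-1$. Letting $y_i$ act on $\O(-1)^3$ by $x_i(z_0M+z_1N)$, we obtain a family $F_x$ of sheaves
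on $X'$, parameterised by $x\in\mathbb A^m$. Over $R=k[x]/(x_1^2,\dots,x_m^2)$ it is a family of sheaves on $X$, with closed fibre $F_0$.

\begin{lemma}\label{lem:const}
This family over $R$ has level $L$.
\end{lemma}

\begin{proof}
Let $n$ be even and let $\gamma=(\xi,\xi',\iota)\in\Gamma_n$, with $\xi'$ general. We claim that $\gamma$ lifts to an isomorphism between
extensions on $X'$. A bar denotes restriction to $\PP^1$.

Choose any lifts of $\xi$ and $\xi'$. Through $\iota$ they give two lifts of the bundle $E=E_{\xi'}$, which differ by a class in
$H^1(\End(\bar E)\otimes I)$. This class has trace zero, since both lifts have trivial determinant and $H^0(\O_X)=k$. Changing the lift of
$\xi'$ changes it by an arbitrary element of the image of $H^1(\mathcal Hom(\bar Q,\bar P)\otimes I)$. By Serre duality, this image contains
all classes of trace zero if the only endomorphisms of $\bar E$ preserving $\bar P$ are scalar. That holds for general $\xi'$, because
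$\bar\xi'$ consists of $2j-1\geq3$ general square matrices. The claim follows.

The lift of $\gamma$ defines an invertible function of $F_x$ on $\mathbb A^m$, by the formula which defines $u_\gamma$. This function is
constant, equal to its value $c_\gamma$ at $x=0$. So $u_\gamma=c_\gamma$ in $R$, and proposition \ref{prop:level} applies.
\end{proof}

\begin{lemma}\label{lem:degree}
There is a constant $d\geq0$, independent of $m$, $n$ and $j$, with the following property. For even $n$ and $\xi\in W_n$, the image of
$\theta_\xi/\theta^n$ in $R$ is a polynomial of degree at most $dn$.
\end{lemma}

\begin{proof}
Let $X_1$ be the plane curve $y^3=0$. Let $G_t$ be the sheaf $\O(-1)^3$ on which $y$ acts by $t(z_0M+z_1N)$. Extend this family to
$t\in\PP^1$, by taking the bidual on $\PP^1\times\PP^1$ of any coherent extension as an $\O_{X_1}$-module. Let $d$ be the degree of $\Theta$ on
this family. It is nonnegative because $\theta$ is a nonzero section.

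Lift $\xi$ to $X'$. This gives a polynomial $p(x)=(\theta_\xi/\theta^n)(F_x)$ on $\mathbb A^m$. For fixed $x$, the sheaf $F_{tx}$ is the direct image
of $G_t$ under the morphism $X_1\to X'$ given by $y_i=x_iy$. The pull-back of $E_\xi$ is an extension of the same shape on $X_1$. So, up to a unit,
$p(tx)$ is the restriction to $\mathbb A^1$ of a section of $\Theta^n$ on the family $G$. Its degree in $t$ is therefore at most $dn$. As this holds
for all $x$, we have $\deg p\leq dn$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:failure}]
Choose $m>d(n_0+1)$ divisible by $4$, and let $n\leq n_0$. By lemmas \ref{lem:trivial} and \ref{lem:const}, division by $\theta^n$ gives a map
$H^0(\M_L,\Theta^n)\to R$. By lemma \ref{lem:degree}, it sends the image of $SD_n$ to polynomials of degree at most $d(n+1)$. For odd $n$ we use here
that $\theta(E,\,\cdot\,)\,\theta=\theta(E\oplus\O_X,\,\cdot\,)$. But the section
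\[ \theta^n\prod_{i=1}^{m/4}\Tr(M_{4i-3}M_{4i-2}N_{4i-1}N_{4i}) \]
is sent to $\pm x_1\cdots x_m$, which is a nonzero element of degree $m$ in the graded ring $R$. So it is not in the image of $SD_n$.
\end{proof}

\end{document}
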